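# Enriched solid functors: characterizations, and two problems of Sousa and Tholen

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sousa and Tholen characterized strongly order-solid functors by means of inserters. We extend their theorem to all order-solid functors and determine which limits, in the presence of products, can replace inserters. Over a base with finite weighted limits and colimits, a functor is order-solid exactly when it is solid, its domain has tensors and cotensors with the two-element chain, and it preserves these cotensors. We prove the corresponding theorem for any base of enrichment with a small strong generator. We also answer both open problems of Sousa and Tholen in the negative.

## 1. Introduction

An *ordered* category or functor is one enriched in Pos. A subscript $o$ denotes the underlying ordinary category or functor, and $\mathbf 2=\{0<1\}$. Hom-sets are small. Families, and shapes of cocones, may be proper classes. An ordered functor $P:\mathcal A\to\mathcal X$ is

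- *solid* if $P_o$ is solid;
- *order-faithful* if $Pr\le Ps$ implies $r\le s$;
- *order-right adjoint* if it has an enriched left adjoint.

Order-solid and strongly order-solid functors are recalled in §2.

### Previous results

Solid functors go back to Trnková, Hoffmann and Tholen [T], and their enriched version to Anghel [An]. The best order-enriched characterizations I know are those of Sousa and Tholen [ST], quoted in the arXiv numbering.

- **[ST, Theorem 2.6].** If $\mathcal X$ has inserters, then $P$ is strongly order-solid iff $P$ is solid, $\mathcal A$ has inserters preserved by $P$, and $P$ is order-faithful.
- **[ST, Theorem 4.5].** $P$ is strongly order-solid iff it is order-solid and order-faithful.
- **[ST, Theorem 5.11]**, modelled on a theorem of Anghel. Suppose $\mathcal X$ has all tensors $W\otimes PD$, and conical generalized pushouts of arbitrary families of the comparison morphisms $W\otimes PD\to P(W\otimes D)$. Then $P$ is order-solid iff $\mathcal A$ is tensored and all discrete cocones have order-universal extensions.

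They pose two problems, of which I know no earlier solution.

- **Problem 2.7.** Is every solid, order-right adjoint, order-faithful functor strongly order-solid?
- **Problem 4.6.** Is every order-solid functor order-faithful?

They also conjecture that their existence assumptions on inserters are essential. For the content of [An], I rely on the account in [ST].

### New results

Call a small weight $W:\mathcal J\to\mathrm{Pos}$ *order-creating* if the colimit $W*H$ in Pos is non-discrete for some ordered functor $H:\mathcal J^{op}\to\mathrm{Pos}$ with discrete values. Call a class $\Phi$ of small weights *adequate* if it contains one of the following:

- the weight for inserters;
- the weight for cotensors with $\mathbf 2$;
- the weights for all small products, together with some order-creating weight.

A *joint coinserter* of pairs $a_i,b_i:D_i\to A$ is a morphism $e:A\to C$ that is universal with $ea_i\le eb_i$ for all $i$, and for which $re\le se$ implies $r\le s$. Consider these conditions.

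- **(a)** $P$ is solid.
- **(b)** $\mathcal A$ has $\Phi$-limits and $P$ preserves them.
- **(c)** $P$ is order-faithful.
- **(c′)** Every family of pairs $a_i,b_i:D_i\to A$ with $Pa_i\le Pb_i$ has a joint coinserter.
- **(t)** $\mathcal A$ has tensors with $\mathbf 2$.

Condition (c) is the special case of (c′) in which all these coinserters are identities.

**Theorem A.** *Let $\Phi$ be adequate, let $\mathcal X$ have $\Phi$-limits, and let $P:\mathcal A\to\mathcal X$ be an ordered functor.*

1. *$P$ is order-solid iff (a), (b), (c′) hold. It is strongly order-solid iff (a), (b), (c) hold.*
2. *If $\mathcal X$ has tensors and cotensors with $\mathbf 2$ and $\mathcal X_o$ has pushouts, then $P$ is order-solid iff (a), (b), (t) hold.*
3. *If $P$ reflects isomorphisms, then $P$ is order-solid iff it is strongly order-solid iff (a), (b) hold.*

Theorem 2.6 of [ST] is the order-faithful case of part 1 with $\Phi=\{\text{inserters}\}$. Part 2 assumes neither large colimits nor cowellpoweredness. In §4 we show that (c′) and (t) cannot be omitted, and that adequacy is necessary when $\Phi$ contains the product weights.

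Part 2 extends to other enrichments, such as Cat, abelian groups and simplicial sets.

**Theorem B.** *Let $\mathcal V$ be a complete and cocomplete symmetric monoidal closed category. Let $\mathcal G$ be a set of objects such that the functors $\mathcal V_o(G,-)$, $G\in\mathcal G$, jointly reflect isomorphisms. Let $\mathcal X$ be a $\mathcal V$-category with tensors and cotensors by all $G\in\mathcal G$, and with $\mathcal X_o$ cocomplete. Then a $\mathcal V$-functor $P:\mathcal A\to\mathcal X$ is $\mathcal V$-solid iff $P_o$ is solid, $\mathcal A$ has tensors and cotensors by all $G\in\mathcal G$, and $P$ preserves these cotensors.*

The last two theorems solve the open problems. An ordered category is *locally discrete* if its hom-posets are discrete.

**Theorem C (Problem 4.6).** *Let $\mathcal X$ be any ordered category.*

1. *Every order-solid functor into $\mathcal X$ is order-faithful iff $\mathcal X$ is locally discrete.*
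2. *Every order-solid functor into $\mathcal X$ that reflects isomorphisms is order-faithful.*

**Theorem D (Problem 2.7).** *Call $P$ a counterexample if it is solid, order-right adjoint and order-faithful, but not strongly order-solid.*

1. *If $\mathcal X_o$ is cocomplete and cowellpowered, a counterexample with codomain $\mathcal X$ exists iff $\mathcal X$ is not locally discrete.*
2. *Let $\mathcal M$ be the category of ordered commutative monoids in which every element $b\ge0$ is invertible. The forgetful functor $\mathcal M\to\mathrm{Pos}$ is a counterexample, and $\mathcal M$ lacks inserters.*
3. *A monadic counterexample exists. None exists over a base with $\Phi$-limits for an adequate $\Phi$.*

Theorem D(2) also confirms the conjecture on inserters.

## 2. Constraints and solutions

Solid functors are faithful, and order-solid functors are solid and order-right adjoint [ST, Remarks 2.2(1) and 4.3]. In this section and the next we therefore assume that $P$ is faithful.

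A *constraint* on $X\in\mathcal X$ is a family of pairs $x_i\le y_i:PD_i\to X$. A *solution* is a pair $(B,f)$, with $f:X\to PB$, for which there are morphisms $a_i\le b_i:D_i\to B$ satisfying
$$Pa_i=fx_i,\qquad Pb_i=fy_i.$$
These *lifts* are unique. A *sink* is a constraint with $x_i=y_i$ for all $i$.

A solution $(A,q)$, with lifts $a_i,b_i$, is *universal* if every solution $(B,f)$ satisfies $f=Pt\cdot q$ for a unique $t:A\to B$. Since every $Pr\cdot q$ is again a solution, this gives
$$Pr\cdot q=Ps\cdot q\ \Longrightarrow\ r=s.\tag{U}$$
A universal solution is *order-universal* if
$$Pr\cdot q\le Ps\cdot q,\quad ra_i\le sa_i,\quad rb_i\le sb_i\ \text{ for all }i\quad\Longrightarrow\quad r\le s.\tag{O}$$

In this language, $P$ is

- *solid* iff every sink has a universal solution;
- *strongly order-solid* iff every sink has a universal solution for which $Pr\cdot q\le Ps\cdot q$ alone implies $r\le s$;
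- *order-solid* iff every constraint has an order-universal solution.

The first two statements are the definitions. The third is equivalent to [ST, Definition 4.2], which asks for order-universal extensions of all weighted cocones. Indeed, a constraint is a cocone of discrete shape and constant weight $\mathbf 2$. Conversely, a weighted cocone $(\xi_i^u)$ gives the constraint of all pairs $\xi_i^u\le\xi_i^v$ with $u\le v$. Its solutions are exactly the extensions of the cocone, because the naturality equations lift by faithfulness.

Call $P$ *discretely order-solid* if every sink has an order-universal solution. This is the condition on discrete cocones in [ST, Theorem 5.11].

**Proposition 1.** *For any $\mathcal X$, the functor $P$ is order-solid iff it is discretely order-solid and satisfies (c′).*

*Proof.* Let $P$ be order-solid and let $a_i,b_i$ be as in (c′). Consider the constraint on $PA$ formed by the pairs $Pa_i\le Pb_i$ and the pair $1_{PA}\le1_{PA}$. Its solutions are the $Pg$ with $g:A\to B$ and $ga_i\le gb_i$ for all $i$. Let $Pe$ be the order-universal one. Its lifts are $e$, $ea_i$ and $eb_i$, so (O) shows that $re\le se$ implies $r\le s$. Thus $e$ is a joint coinserter.

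Conversely, take a constraint $(x_i\le y_i)$. Let $(A,q)$ be an order-universal solution of the sink of all $x_i$ and $y_i$, with lifts $a_i,b_i$. Then $Pa_i\le Pb_i$, so there is a joint coinserter $e:A\to C$. The solutions of the constraint are the $Pt\cdot q$ with $ta_i\le tb_i$ for all $i$. Hence $(C,Pe\cdot q)$ is a universal solution. If $r,s$ satisfy the hypotheses of (O) for it, then (O) for $(A,q)$ gives $re\le se$, so $r\le s$. ∎

The next two lemmas adapt the inserter arguments of [ST, 2.5 and 2.6] to other weights. No novelty is claimed for Lemma 2.

**Lemma 2.** *Let $P$ be order-solid, $W:\mathcal J\to\mathrm{Pos}$ a small weight and $D:\mathcal J\to\mathcal A$ a diagram. If $PD$ has a $W$-limit, then $D$ has one and $P$ preserves it.*

*Proof.* Let $(\lambda_j^w:L\to PDj)$ be the limit cone. Each $W$-cone $\gamma$ over $D$, with vertex $C$, induces $x_\gamma:PC\to L$ with $\lambda x_\gamma=P\gamma$. Form the constraint of all $x_\gamma\le x_\delta$, where $\gamma\le\delta$ are cones with a common vertex. Let $(U,q)$ be an order-universal solution, with lifts $\alpha_\gamma:C\to U$.

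Each $\lambda_j^w$ is a solution. So $\lambda_j^w=P\pi_j^w\cdot q$ for a unique $\pi_j^w:U\to Dj$, and $\pi_j^w\alpha_\gamma=\gamma_j^w$. The family $\pi$ is natural by (U) and monotone in $w$ by (O), so it is a cone.

From $\lambda x_\pi q=\lambda$ we get $x_\pi q=1$. Thus $P\alpha_\pi\cdot q=qx_\pi q=q$, and (U) gives $\alpha_\pi=1$. Hence $x_\pi$ is inverse to $q$.

For $h:C\to U$ we have $P\alpha_{\pi h}=qx_\pi Ph=Ph$. So $h\mapsto\pi h$ and $\gamma\mapsto\alpha_\gamma$ are mutually inverse monotone maps, and $\pi$ is a limit cone. It is preserved because $x_\pi$ is invertible. ∎

**Lemma 3.** *If $\Phi$ is adequate, then (a) and (b) imply that $P$ is discretely order-solid.*

*Proof.* Let $(A,q)$ be a universal solution of a sink $(x_i:PD_i\to X)$, with lifts $a_i$.

*Claim.* Let $W\in\Phi$, let $E:\mathcal J\to\mathcal A$ be a diagram, and let $t=(t_j^w:A\to Ej)$ be a family. If $Pt\cdot q$ and all the $ta_i$ are $W$-cones, then $t$ is a $W$-cone.

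Let $(L,\pi)$ be the limit of $E$. By (b) there are $f:X\to PL$ and $c_i:D_i\to L$ with $P\pi\cdot f=Pt\cdot q$ and $\pi c_i=ta_i$. Composing with $P\pi$ shows that $fx_i=Pc_i$. So $f$ is a solution, say $f=Ph\cdot q$. By (U), $t=\pi h$, which proves the claim.

Now let $r,s:A\to B$ satisfy the hypotheses of (O). For inserters, apply the claim to the family $(1_A;r,s)$ over the diagram $r,s:A\rightrightarrows B$. For cotensors with $\mathbf 2$, apply it to the family $(r,s)$. In both cases $r\le s$.

In the remaining case, take $W\in\Phi$ and a discrete-valued $H$ with $W*H$ non-discrete. The elements of $W*H$ are classes $[w,h]$ with $w\in Wj$ and $h\in Hj$. Its order is generated by the orders of the $Wj$. So some $w_0\le w_1$ and $h_0$ satisfy $[w_0,h_0]<[w_1,h_0]$. For $v\in W*H$, put $t_v=s$ if $v\ge[w_1,h_0]$, and $t_v=r$ otherwise.

Let $Ej=B^{Hj}$ be the conical power, and let $t_j^w:A\to Ej$ have components $t_{[w,h]}$. This family is natural, since $[Wk(w),h]=[w,Hk(h)]$ for every arrow $k$ of $\mathcal J$. The families $Pt\cdot q$ and $ta_i$ are monotone in $w$, by the hypotheses on $r,s$ and because $P$ preserves conical products. By the claim, $t$ is monotone in $w$. Hence $r=t_{[w_0,h_0]}\le t_{[w_1,h_0]}=s$. ∎

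**Proposition 4.** *For any $\mathcal X$, a discretely order-solid functor that reflects isomorphisms is order-faithful.*

*Proof.* Let $r,s:A\to B$ satisfy $Pr\le Ps$. Take the sink of all $Pc:PC\to PA$ with $rc\le sc$. Let $(U,q)$ be an order-universal solution, with lifts $\alpha_c$.

Since $1_{PA}$ is a solution, there is $u:U\to A$ with $Pu\cdot q=1$ and $u\alpha_c=c$. We have $P(ru)q\le P(su)q$ and $ru\alpha_c\le su\alpha_c$, so (O) gives $ru\le su$.

Thus $Pu$ belongs to the sink, and $P\alpha_u=q\cdot Pu$. Then $P\alpha_u\cdot q=q$, so $\alpha_u=1$. Hence $Pu$ is invertible, and so is $u$. Therefore $r\le s$. ∎

## 3. Removing the large colimits

The key observation is that solidity reduces a proper class of inequalities to a single one.

**Lemma 5.** *Let $P$ be discretely order-solid, and let $a_i,b_i:D_i\to A$ satisfy $Pa_i\le Pb_i$. Suppose the cotensor $Y=(PA)^{\mathbf 2}$ exists, with projections $d_0\le d_1$. Then there are a universal solution $(D,p)$ of a sink on $Y$, and morphisms $a,b:D\to A$, such that $Pa\cdot p=d_0$, $Pb\cdot p=d_1$, and for every $g:A\to B$,*
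$$ga\le gb\iff ga_i\le gb_i\ \text{ for all }i.$$

*Proof.* Define $z_i:PD_i\to Y$ by $d_0z_i=Pa_i$ and $d_1z_i=Pb_i$. Let $(D,p)$ be an order-universal solution of $(z_i)$, with lifts $\delta_i$. Both $(A,d_0)$ and $(A,d_1)$ are solutions. They yield $a$ and $b$, with $a\delta_i=a_i$ and $b\delta_i=b_i$. This proves "$\Rightarrow$".

For "$\Leftarrow$", note that $P(ga)p=Pg\cdot d_0\le Pg\cdot d_1=P(gb)p$, and apply (O). ∎

**Theorem 6.** *Let $\mathcal X$ have tensors and cotensors with $\mathbf 2$, and let $\mathcal X_o$ have pushouts. Then $P$ is order-solid iff it is discretely order-solid and $\mathcal A$ has tensors with $\mathbf 2$.*

*Proof.* An order-universal extension of a weighted colimit of $PD$ is a weighted colimit of $D$ [ST, Proposition 5.1]. This gives necessity.

For sufficiency we verify (c′) and apply Proposition 1. It is enough to construct a coinserter of the pair $a,b$ of Lemma 5.

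Let $\iota_0\le\iota_1:D\to\mathbf 2\otimes D$ be the coprojections. The inequalities $d_0\le d_1$ and $P\iota_0\cdot p\le P\iota_1\cdot p$ define
$$h:\mathbf 2\otimes Y\to PA,\qquad k:\mathbf 2\otimes Y\to P(\mathbf 2\otimes D).$$
Form their pushout $z:PA\to Z$, $z':P(\mathbf 2\otimes D)\to Z$. The pair $(z,z')$ is jointly order-epic. Indeed, if $u,v:Z\to T$ satisfy $uz\le vz$ and $uz'\le vz'$, then the pushout property gives a morphism $Z\to T^{\mathbf 2}$ with components $u,v$.

Let $(C,q)$ be an order-universal solution of the sink $(z,z')$, with lifts $e:A\to C$ and $e':\mathbf 2\otimes D\to C$. Then
$$P(ea)\,p=qzd_0=qz'P\iota_0\cdot p=P(e'\iota_0)\,p.$$
So $ea=e'\iota_0$ by (U). Likewise $eb=e'\iota_1$. Hence $ea\le eb$.

Suppose $ga\le gb$, and let $g':\mathbf 2\otimes D\to B$ classify this inequality. Then $Pg\cdot h=Pg'\cdot k$, so there is $f:Z\to PB$ with $fz=Pg$ and $fz'=Pg'$. This $f$ is a solution. Thus $f=Pt\cdot q$ for some $t$, and $te=g$.

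Finally, suppose $re\le se$. Then $re'\iota_n\le se'\iota_n$ for $n=0,1$, so $re'\le se'$. Since $(z,z')$ is jointly order-epic, $Pr\cdot q\le Ps\cdot q$. Now (O) gives $r\le s$. This also proves that $t$ is unique. ∎

**Proof of Theorem A.** An order-solid functor satisfies (a), satisfies (b) by Lemma 2, and satisfies (c′) by Proposition 1. The converse follows from Lemma 3 and Proposition 1. Since (c) implies (c′), the second assertion of part 1 follows from [ST, Theorem 4.5].

Part 2 follows from Lemmas 2 and 3 and Theorem 6. In part 3, (a) and (b) imply (c) by Lemma 3 and Proposition 4, so part 1 applies. ∎

**Comparison with [ST, Theorem 5.11].** When $\mathcal A$ is large, the hypothesis of that theorem forces each comparison morphism $c$ to be epic. This is the usual diagonal argument. Suppose $gc=hc$ with $g\ne h$, and form the wide pushout of a proper class of copies of $c$. Choosing $g$ on one copy and $h$ on the others gives a proper class of parallel morphisms, which is impossible.

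The hypothesis therefore fails already for meet-semilattices over Pos. If $D$ is free on $\{a,b\}$, then $\mathbf 2\otimes D$ is free on the poset $\mathbf 2\times\{a,b\}$, and the comparison map misses $(0,a)\wedge(1,b)$. Theorem 6 applies to every ordered functor into Pos.

## 4. Sharpness of Theorem A

**Proposition 7.** *If $\Phi$ contains no order-creating weight, there is a functor into Pos that reflects isomorphisms and satisfies (a), (b), (c), (c′) and (t), but is not order-solid. Consequently, for classes containing the product weights, Theorem A holds exactly when $\Phi$ is adequate.*

*Proof.* Let $\mathcal A$ be the locally discrete category of ordered real vector spaces and monotone linear maps, and let $P$ be the forgetful functor. By [ST, Example 3.9], $P$ is solid and order-faithful but not strongly order-solid. So it is not order-solid. It reflects isomorphisms, and $\mathbf 2\otimes D=D$. It remains to prove (b).

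Take $W\in\Phi$, a diagram $D:\mathcal J\to\mathcal A$, a cone $(\lambda_k^v:X\to PDk)$, a point $x\in X$, and $w\le w'$ in $Wj$. Let $Hk$ be the set of connected components of the poset $\mathcal J(k,j)$. Since $\mathcal A$ is locally discrete, the rule
$$[v,[h]]\mapsto Dh(\lambda_k^v x)$$
defines a map $W*H\to PDj$. Its domain is discrete, so $[w,[1_j]]=[w',[1_j]]$. Hence $\lambda_j^w=\lambda_j^{w'}$.

Thus the $W$-cones over $PD$, like those over $D$, are the natural families that take equal values at comparable $w$. The subspace of $\prod_{j,w}Dj$ defined by these equations, with the induced order, is the $W$-limit both in $\mathcal A$ and in Pos. ∎

**Proposition 8.** *Conditions (a) and (b) imply neither (c′) nor (t), even when $\mathcal X=\mathrm{Pos}$ and $\Phi$ consists of all small weights.*

*Proof.* An object of $\mathcal A$ is a triple $(B,S,d)$. Here $B$ is a poset, $S\subseteq B$, and $d$ is a pseudo-ultrametric on $S$ whose values are ordinals or $\infty$. That is, $d$ is symmetric, $d(x,x)=0$, and $d(x,z)\le\max(d(x,y),d(y,z))$.

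Morphisms are the monotone maps that preserve $S$ and do not increase $d$. Put $r\le s$ if $r\le s$ pointwise and $d(rx,sx)<\infty$ for all $x\in S$. The functor $P(B,S,d)=B$ has the ordered left adjoint $X\mapsto(X,\emptyset,\emptyset)$.

Given a sink $(x_i)$ on $X$, let $S=\bigcup_i x_i(S_i)$. Let $d$ be the pointwise supremum of all pseudo-ultrametrics on $S$ that make every $x_i$ non-expansive. Then $((X,S,d),1_X)$ is a universal solution, because pulling back along any solution gives one of those pseudo-ultrametrics. So (a) holds.

Products are $(\prod B_k,\prod S_k,\sup d_k)$. They are conical, because the supremum of a set of ordinals is an ordinal. The inserter of $r,s$ is $U=\{x:rx\le sx\}$, with the subset $\{x\in S\cap U:d(rx,sx)<\infty\}$ and the restricted $d$. Conical products and inserters give all small weighted limits [ASV, Lemma 3.13], and the order-right adjoint $P$ preserves them. So (b) holds.

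Let $E$ be the one-point object with $S$ nonempty. The coprojections of a tensor $\mathbf 2\otimes E$ would select two points at some ordinal distance $\kappa$. They cannot be mapped to $0$ and $1$ in the object $(\mathbf 2,\mathbf 2,d)$ with $d(0,1)=\kappa+1$. So (t) fails. By Theorem A, (c′) fails too. ∎

## 5. General enrichment

We use the notation of [K] and write $I$ for the unit of $\mathcal V$. A *cocone* is a $\mathcal V$-natural transformation $\xi:W\to\mathcal X(PD-,X)$, where $D:\mathcal J\to\mathcal A$ and $W:\mathcal J^{op}\to\mathcal V$, with $\mathcal J$ possibly large.

For $K\in\mathcal V$, a *$K$-extension* of $\xi$ with vertex $B$ is a pair
$$f:K\to\mathcal X(X,PB),\qquad \beta:K\otimes W\to\mathcal A(D-,B),$$
with $\beta$ $\mathcal V$-natural and $P\beta=f\circ\xi$. Here $\circ$ denotes enriched composition.

The functor $P$ is *$\mathcal V$-solid* if each cocone has an $I$-extension $(q,\alpha)$, with some vertex $A$, such that for all $K$ and $B$ the map
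$$t\mapsto(Pt\circ q,\ t\circ\alpha)$$
is a bijection from $\mathcal V_o(K,\mathcal A(A,B))$ to the $K$-extensions with vertex $B$. This is the pullback condition of [ST, Remarks 4.3(4),(5)], attributed there to Anghel. We state it with generalized elements to avoid large ends. For $\mathcal V=\mathrm{Pos}$ it is order-solidity.

The hypothesis on $\mathcal G$ has two standard consequences.

- **(G1)** If all $\mathcal V_o(G,m)$ are injective, then $m$ is monic. (Consider the diagonal of its kernel pair.)
- **(G2)** A morphism $f:K\to N$ factors through a monomorphism $m$ if $fg$ does for every $g:G\to K$ with $G\in\mathcal G$. (Pull $m$ back along $f$.)

### Proof of Theorem B: necessity

Discrete shapes with weight $I$ show that $P_o$ is solid.

For tensors, take the unit cocone $\xi:G\to\mathcal X(PD,G\otimes PD)$. Each $\beta:K\otimes G\to\mathcal A(D,B)$ belongs to exactly one $K$-extension. So the vertex of the universal extension is a tensor $G\otimes D$.

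For cotensors, let $L=(PB)^G$, with counit $\lambda:G\to\mathcal X(L,PB)$. Take $D=1_{\mathcal A}$, $W=[G,\mathcal A(-,B)]$ and
$$\xi:W\to[G,\mathcal X(P-,PB)]\cong\mathcal X(P-,L).$$
Let $(q,\alpha)$ be its universal extension, with vertex $U$. The pair $(\lambda,\mathrm{ev})$ is a $G$-extension. It yields $\pi:G\to\mathcal A(U,B)$ with $P\pi\circ q=\lambda$ and $\pi\circ\alpha=\mathrm{ev}$.

Regard $\pi$ as an element of $WU$, with Yoneda transform $\hat\pi:\mathcal A(-,U)\to W$. Then $\hat\pi\alpha=1$. Put $x=\xi_U(\pi):PU\to L$ and $h=\alpha_U(\pi):U\to U$. From $\lambda\circ x=P\pi$ we get $xq=1$. Also $Ph=qx$, and $\alpha\hat\pi=\mathcal A(-,h)$ by Yoneda.

It follows that $Ph\cdot q=q$ and $h\circ\alpha=\alpha\hat\pi\alpha=\alpha$. By universality $h=1$. So $\hat\pi$ and $x$ are invertible, which says that $U$ is a cotensor $B^G$ preserved by $P$.

### Proof of Theorem B: sufficiency

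Identify $P(B^G)$ with $(PB)^G$. Applying $\mathcal V_o(G,-)$ to $\mathcal A(C,B)\to\mathcal X(PC,PB)$ gives the map $\mathcal A_o(C,B^G)\to\mathcal X_o(PC,P(B^G))$. This is injective because $P_o$ is faithful. By (G1), all hom-morphisms of $P$ are monic.

Fix a cocone $\xi$. Call $f:K\to\mathcal X(X,PB)$ *admissible* if every $f\circ\xi_j$ factors through $\mathcal A(Dj,B)$. Since the hom-morphisms are monic, these factorizations are unique and automatically $\mathcal V$-natural. So $K$-extensions correspond bijectively to admissible $f$.

*Step 1: $K=I$.* Fix $G\in\mathcal G$. For each $j$ and each $w:G\to Wj$, the morphism $\xi_jw$ transposes to $z_{j,w}:PDj\to X^G$. Let $(E_G,p_G)$ be a universal solution, for $P_o$, of this possibly large sink. Let $e_G:G\otimes X^G\to X$ be the counit, and let $k_G$ be the composite
$$G\otimes X^G\xrightarrow{G\otimes p_G}G\otimes PE_G\longrightarrow P(G\otimes E_G).$$

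For $f:X\to PB$ the following are equivalent.

1. $f$ is admissible.
2. For each $G\in\mathcal G$, the morphism $f^G:X^G\to P(B^G)$ is a solution of $(z_{j,w})$.
3. For each $G\in\mathcal G$ there is $h_G:E_G\to B^G$ with $f^G=Ph_G\cdot p_G$.
4. For each $G\in\mathcal G$ there is $h'_G:G\otimes E_G\to B$ with $fe_G=Ph'_G\cdot k_G$.

Here (1)⇔(2) follows from (G2) by transposition, (2)⇔(3) is universality, and (3)⇔(4) is transposition. The morphisms $h_G$, and hence the $h'_G$, are unique.

In $\mathcal X_o$, form the colimit of the *small* family of spans
$$X\xleftarrow{e_G}G\otimes X^G\xrightarrow{k_G}P(G\otimes E_G),$$
all sharing the object $X$. Write $z:X\to Z$ and $z_G:P(G\otimes E_G)\to Z$ for its coprojections. By (1)⇔(4) and uniqueness of the $h'_G$, composition with $z$ is a bijection from the solutions of the sink $(z_G)$ to the admissible $f$.

Let $(A,q')$ be a universal solution of $(z_G)$, and put $q=q'z$. Then $t\mapsto Pt\cdot q$ is a bijection from $\mathcal A_o(A,B)$ to the admissible morphisms $X\to PB$. In particular $q$ is admissible.

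*Step 2: arbitrary $K$.* Let $m:\mathcal A(A,B)\to\mathcal X(X,PB)$ be the morphism $P(-)\circ q$. Every morphism that factors through $m$ is admissible, because $q$ is.

A morphism $G\to\mathcal X(X,PB)$ is admissible iff its transpose $X\to P(B^G)$ is. Step 1, applied to $B^G$, therefore shows that $\mathcal V_o(G,m)$ is injective and that its image consists of the admissible morphisms. By (G1), $m$ is monic.

If $f:K\to\mathcal X(X,PB)$ is admissible, then so is $fg$ for every $g:G\to K$. By (G2), $f$ factors through $m$, necessarily uniquely. This is the required bijection. ∎

## 6. Proof of Theorem C

Part 2 is Proposition 4. If $\mathcal X$ is locally discrete, every faithful functor into it is order-faithful. It remains to construct an example when $\mathcal X$ contains a pair $g_0<g_1:G\to Y$.

An object of $\mathcal A$ is a triple $(X,S,\sqsubseteq)$, where $S\subseteq\mathcal X(G,X)$ and $\sqsubseteq$ is a partial order on $S$ contained in $\le$. A morphism is an $f:X\to X'$ such that $z\mapsto fz$ is a monotone map $(S,\sqsubseteq)\to(S',\sqsubseteq')$. Order parallel morphisms by
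$$r\preceq s\iff r\le s\text{ in }\mathcal X\ \text{ and }\ rz\sqsubseteq' sz\text{ for all }z\in S.$$
This is a partial order, preserved by composition on both sides. Let $P$ be the forgetful functor.

Given a constraint $(x_i\le y_i:PD_i\to X)$, let $S$ consist of all $x_iz$ and $y_iz$ with $z\in S_i$. Let $\sqsubseteq$ be the preorder generated by
$$x_iz\sqsubseteq x_iz',\qquad y_iz\sqsubseteq y_iz',\qquad x_iz\sqsubseteq y_iz\qquad(z\sqsubseteq_i z'\text{ in }S_i).$$
It is contained in $\le$, so it is antisymmetric. Put $A=(X,S,\sqsubseteq)$.

By construction, $f:X\to PB$ is a solution iff it is a morphism $A\to B$. So $(A,1_X)$ is a universal solution. It satisfies (O), because every element of $S$ has the form $x_iz$ or $y_iz$. Hence $P$ is order-solid.

The morphisms $g_0,g_1:(G,\{1_G\},=)\to(Y,\{g_0,g_1\},=)$ satisfy $Pg_0\le Pg_1$ but not $g_0\preceq g_1$. So $P$ is not order-faithful. ∎

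## 7. Proof of Theorem D

### Part 1

If $\mathcal X$ is locally discrete, (U) shows that every solid functor into it is strongly order-solid. Otherwise fix $g_0<g_1:G\to Y$.

An object of $\mathcal A$ is a tuple $(X,R_1,R_2,u)$, where $R_1,R_2\subseteq\mathcal X(G,X)$ and $u:R_1\cap R_2\to\mathcal X(G,X)$ is an arbitrary function. A morphism is an $f:X\to X'$ with $fR_n\subseteq R'_n$ for $n=1,2$, and $f\,u(z)=u'(fz)$ for $z\in R_1\cap R_2$. Order morphisms as in $\mathcal X$. The forgetful functor $P$ is order-faithful and has the ordered left adjoint $X\mapsto(X,\emptyset,\emptyset,\emptyset)$.

We use the standard fact that every source in $\mathcal X_o$ factors as an epimorphism followed by a jointly monic source. To obtain the factorization, take the cointersection of all epimorphisms through which the source factors. If the remaining source were not jointly monic, a coequalizer would give a further proper quotient.

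*$P$ is solid.* Given a sink $(x_i:PD_i\to X)$, put $R_n=\bigcup_ix_iR_n^{D_i}$. Let $K$ be the set of pairs $(z_1,z_2)\in R_1\times R_2$ such that $fz_1=fz_2$ for every solution $(B,f)$. Form $X'=X+\coprod_KG$, with injections $j$ and $j_{(z_1,z_2)}$. Each solution extends to a morphism $f':X'\to PB$ by
$$f'j=f,\qquad f'j_{(z_1,z_2)}=u_B(fz_1).$$
Factor the source of all these morphisms as $f'=m_fe$, with $e:X'\to Z$ epic and $(m_f)$ jointly monic. Put $q=ej$. For $(z_1,z_2)\in R_1\times R_2$, we have $qz_1=qz_2$ iff $(z_1,z_2)\in K$.

Define $A=(Z,qR_1,qR_2,u_A)$, where $u_A(qz_1)=ej_{(z_1,z_2)}$ for $(z_1,z_2)\in K$. We have
$$m_f\,ej_{(z_1,z_2)}=u_B(m_fqz_1).$$
By joint monicity $u_A$ is well defined, and each $m_f$ is a morphism $A\to B$.

Each $qx_i$ is a morphism $D_i\to A$. It preserves $R_1$ and $R_2$ by construction. It preserves $u$ because, for every solution $f$,
$$m_f\,qx_i\,u(z)=u_B(fx_iz)=m_f\,u_A(qx_iz).$$
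Finally, a morphism $t:A\to B$ with $tq=f$ preserves $u$, so $te=f'$ and $t=m_f$. Thus $(A,q)$ is a universal solution.

*$P$ is not strongly order-solid.* Take the sink on $G$ formed by the identities from $(G,\{1_G\},\emptyset,\emptyset)$ and $(G,\emptyset,\{1_G\},\emptyset)$. Its solutions in $B$ are the elements of $R_1^B\cap R_2^B$. Let $(A,q)$ be the universal one.

Let $B=(Y,\{g_0,g_1\},\{g_0,g_1\},u)$, where $u$ interchanges $g_0$ and $g_1$. There are $r,s:A\to B$ with $rq=g_0\le g_1=sq$. But $r\,u_A(q)=g_1\not\le g_0=s\,u_A(q)$, so $r\not\le s$.

### Part 2

The morphisms of $\mathcal M$ are the monotone homomorphisms, ordered pointwise. So $P:\mathcal M\to\mathrm{Pos}$ is order-faithful.

Let $FX$ be the free ordered commutative monoid on a poset $X$. The degree map from $FX$ to the discretely ordered monoid $\mathbb N$ is monotone. So $b\ge0$ in $FX$ forces $b=0$, and $FX\in\mathcal M$. Every element of $FX$ is a sum of generators, so homomorphisms out of $FX$ can be compared on generators. Hence $P$ is order-right adjoint.

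Ordered commutative monoids form a locally finitely presentable category. The full subcategory $\mathcal M_o$ is closed under products. It is closed under equalizers, since homomorphisms preserve inverses. It is closed under directed colimits, since an inequality $b\ge0$ in such a colimit already holds at some stage. By the Reflection Theorem [AR, 2.48 and 1.39], $\mathcal M_o$ is reflective and locally finitely presentable. In particular it is cocomplete and cowellpowered.

A faithful right adjoint with cocomplete, cowellpowered domain is solid ([T]; see [ST, Remark 2.8], with $\mathcal E$ the class of all epimorphisms). So $P$ is solid.

Give $\mathbb Z$ its usual order, and consider $0,\mathrm{id}:\mathbb Z\to\mathbb Z$. An inserter of this pair in $\mathcal M$ would be preserved by the order-right adjoint $P$. It would therefore be the submonoid of non-negative integers with the usual order. There $1\ge0$ has no inverse, a contradiction. So $\mathcal M$ lacks inserters, and $P$ is not strongly order-solid by [ST, Theorem 2.6].

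Since $P$ reflects isomorphisms, Theorem C(2) gives more: *no* ordering of the hom-sets of $\mathcal M_o$ makes $P$ order-solid.

### Part 3

Suppose $P$ is solid, order-right adjoint and order-faithful, and $P_o$ is monadic. The comparison functor to the algebras of the induced ordered monad preserves and reflects order, so it is an ordered equivalence. The forgetful functor of an enriched monad creates weighted limits. Hence (b) holds if $\mathcal X$ has $\Phi$-limits. For adequate $\Phi$, Theorem A then shows that $P$ is strongly order-solid.

For a monadic counterexample, let $\mathcal M_*$ consist of the objects of $\mathcal M$ with a distinguished element, and the morphisms preserving it. The forgetful functor $Q:\mathcal M_*\to\mathcal M$ is order-faithful. It has the ordered left adjoint $B\mapsto(B\times\mathbb N,(0,1))$, with $\mathbb N$ discretely ordered. The underlying category of $\mathcal M_*$ is the coslice $\mathbb N\downarrow\mathcal M_o$. So $Q_o$ is monadic with locally presentable domain, and hence solid.

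Let $Y=F\{a<b\}$, and take the sink of the two identities from $(Y,0)$ and $(Y,a)$. Its universal solution $(A,q)$ has $q(a)=0$. Therefore $q(b)\ge0$, so $q(b)$ is invertible.

Define solutions $f\le g:Y\to Q(\mathbb Z,0)$ by $f(a)=g(a)=f(b)=0$ and $g(b)=1$. The induced morphisms $r,s$ satisfy $Qr\cdot q\le Qs\cdot q$. However,
$$r(-q(b))=0\not\le-1=s(-q(b)).$$
So $Q$ is not strongly order-solid. ∎

## References

- [An] C. Anghel, *Semi-initial and semi-final V-functors*, and *Lifting properties of V-functors*, Comm. Algebra 18 (1990).
- [AR] J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.
- [ASV] J. Adámek, L. Sousa and J. Velebil, *Kan injectivity in order-enriched categories*, Math. Structures Comput. Sci. 25 (2015); arXiv:1311.1721.
- [K] G. M. Kelly, *Basic Concepts of Enriched Category Theory*, Cambridge University Press, 1982.
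- [ST] L. Sousa and W. Tholen, *Order-enriched solid functors*, Comment. Math. Univ. Carolin. 60 (2019), 553–580; arXiv:1812.11222.
- [T] W. Tholen, *Semi-topological functors I*, J. Pure Appl. Algebra 15 (1979), 53–73.
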